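# A SHORT PROOF OF SHARP ADAPTIVITY IN DRIFT ESTIMATION FOR ERGODIC DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Dalalyan (2005) constructed a data-driven drift estimator whose weighted quadratic risk attains Pinsker's constant over local Sobolev balls. We give a short, self-contained proof of this theorem. Its main step, a variance bound for a double stochastic integral, follows from Jensen's inequality and the occupation times formula. The original assumptions on the transition density and on extra smoothness of the center of the ball are not needed. We also show that the original bandwidth grid fails in exactly one case, smoothness one with radius above $1/(6\pi)$, and that lengthening the grid repairs it.

## 1. Introduction.

1.1. *The problem.* A stationary solution of

$$dX_t=S(X_t)\,dt+dW_t \tag{1}$$

is observed on $[0,T]$. Here $W$ is a standard Brownian motion independent of $X_0$, and the drift $S$ is unknown. With $f_S$ the invariant density, the risk of an estimator $\bar S$ is

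$$R_T(\bar S,S)=\mathbf E_S\int_{\mathbb R}(\bar S(x)-S(x))^2f_S^2(x)\,dx .$$

The main theorem of Dalalyan [5] states that one estimator, which uses neither the smoothness nor the radius of a local Sobolev ball, attains the exact asymptotic minimax risk over that ball. Our purpose is to prove this simply. We rely only on textbook stochastic calculus [13] and, for the lower bound, on the van Trees inequality.

1.2. *Adaptive estimation.* The optimal constant and the optimal filters are due to Pinsker [12], and their adaptive attainment to Efromovich and Pinsker [7]. Choosing a filter by minimizing an estimate of its risk is studied by Golubev [10] and by Cavalier, Golubev, Picard and Tsybakov [4]. Our oracle inequality follows their pattern. The derivation of Pinsker's lower bound from the van Trees inequality is also known; see Belitser and Levit [2].

1.3. *Estimation for diffusions.* For known smoothness, the constant in the present problem was found by Dalalyan and Kutoyants [6]. Strauch [14] extended sharp adaptation to multivariate diffusions. Galtchouk and Pergamenshchikov [8] obtained it for a sequential estimator and an unweighted risk on an interval. The cutoff and projection devices in our lower bound appear in their work too.

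The closest work is [5]. From it we take the estimator, the reduction to estimating $f_S'$, and the use of Itô's formula on the squared noise. The martingale representation of local time is Kutoyants's [11]. Combining the Burkholder–Davis–Gundy (BDG) inequality with the occupation times formula is standard; see [1]. The step that we have not found in this literature is the conditioning argument (15). It resembles the martingale proof of the Poincaré inequality on path space [3].

Section 2 recalls the estimator and Section 3 states the results. Section 4 compares the argument with that of [5]. The proofs are in Section 5.

## 2. Construction of the adaptive estimator.

We write $\varphi_u(\lambda)=\int e^{i\lambda x}u(x)\,dx$. Functions of $x$ are integrated against $dx$, and functions of $\lambda$ against $d\lambda/2\pi$. In both cases $\|\cdot\|$ is the $L^2$-norm and $\langle u,v\rangle$ is the real part of the integral of $u\bar v$. Thus $\|\varphi_u\|=\|u\|$. The inverse Fourier transform of $h$ is denoted by $K_h$.

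2.1. *The estimator with a fixed filter.* Put $f=f_S$ and $g=f'/2=Sf$. A *filter* is a function

$$h_{\alpha,\beta}(\lambda)=(1-|\alpha\lambda|^\beta)_+,\qquad T^{-1}\le\alpha\le1,\quad\beta\ge1 .$$

Let $Q\ge0$ be a differentiable even kernel of integral one, supported in $[-1,1]$, and let $\varepsilon_T=e^{\sqrt{\log T}}$. Define

$$Y(\lambda)=-\frac{i\lambda}{2T}\int_0^Te^{i\lambda X_t}dt,\qquad g_h(x)=K_{hY}(x)=\frac1{2T}\int_0^TK_h'(x-X_t)\,dt,$$

$$\bar f(x)=\frac1{\sqrt T}\int_0^TQ\big(\sqrt T(x-X_t)\big)dt,\qquad \kappa(x)=\frac{\varepsilon_T}{\sqrt T}\,e^{-|x|/\log T}.$$

The drift estimator associated with $h$ is $g_h/D$, where $D=\bar f+\kappa$. Since $|Y(\lambda)|\le|\lambda|/2$, we always have $|g_h|\le T^2$.

2.2. *The choice of the filter.* Given a finite set $\mathcal H$ of filters, let $\tilde h$ minimize over $\mathcal H$ the criterion

$$l_T(h)=\langle h^2-2h,|Y|^2\rangle+\frac2T\langle h,1\rangle ,$$

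and put $\tilde g=g_{\tilde h}$ and $\tilde S_T=\tilde g/D$. This criterion is formula (7) of [5] divided by $8\pi T$.

The set $\mathcal H_T$ consists of the filters with parameters

$$\alpha_i=\Big(1+\frac1{\log T}\Big)^{-i}\in\Big[\underline\alpha_T,\frac1{\log T}\Big],\qquad \beta_j=\Big(1-\frac j{\log T}\Big)^{-1},\quad 1\le j<\log T,$$

where $i,j$ are integers and $T^{-1}\le\underline\alpha_T\le T^{-1/3}$. It has at most $2(\log T)^3$ elements. With $\mathcal H=\mathcal H_T$ and $\underline\alpha_T=T^{-1/3}$, the estimator $\tilde S_T$ is exactly that of [5].

## 3. Assumptions and main results.

For an integer $k\ge1$, let $\Sigma(k)$ be the set of functions $S$ satisfying two conditions.

C1. $S\in C^k(\mathbb R)$ and $\limsup_{|x|\to\infty}S(x)\operatorname{sgn}x<0$.

C2. $S^{(k)}$ has at most polynomial growth.

Such a drift has the invariant density $f_S(x)\propto\exp(2\int_0^xS)$; see [11]. For $S_0\in\Sigma(k)$ and $R,\delta>0$, set

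$$\widetilde\Sigma_\delta=\Big\{S\in\Sigma(k):\ \max_{0\le i<k}\|(S-S_0)^{(i)}\|_\infty\le\delta,\quad\|(S-S_0)^{(k)}f_S\|^2\le R\Big\}.$$

Pinsker's bandwidth and constant are given by

$$\alpha_T^*=a_*T^{-1/(2k+1)},\qquad a_*^{2k+1}=\frac k{\pi R(k+1)(2k+1)},\qquad P(k,R)=(2k+1)Ra_*^{2k}.$$

This $P(k,R)$ is the constant of [5].

**THEOREM 1.** *Let $S_0$ satisfy* C1–C2, *and let $\mathcal H=\mathcal H_T$ with*

$$\limsup_{T\to\infty}\underline\alpha_T/\alpha_T^*\le1. \tag{2}$$

*Then*

$$\limsup_{\delta\to0}\limsup_{T\to\infty}\sup_{S\in\widetilde\Sigma_\delta}T^{2k/(2k+1)}R_T(\tilde S_T,S)=P(k,R). \tag{3}$$

*Moreover, for all small $\delta>0$, with the infimum taken over all estimators,*

$$\liminf_{T\to\infty}\,\inf_{\bar S}\sup_{S\in\widetilde\Sigma_\delta}T^{2k/(2k+1)}R_T(\bar S,S)\ge P(k,R). \tag{4}$$

The choice $\underline\alpha_T=1/T$ satisfies (2) for every $k$ and $R$. The choice $\underline\alpha_T=T^{-1/3}$ of [5] satisfies it unless $k=1$ and $R>1/(6\pi)$. That case is not excluded in [5], but it has to be.

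**PROPOSITION 1.** *If $k=1$, $R>1/(6\pi)$ and $\underline\alpha_T=T^{-1/3}$, then for every $S_0\in\Sigma(1)$ the left side of* (3) *is strictly larger than $P(1,R)$.*

Theorem 1 therefore contains the theorem of [5] in every case where that statement is true. With the longer grid it gives the same conclusion in all cases.

## 4. Remarks.

4.1. *The quadratic term.* The hardest step of [5] is its Lemma 3, which bounds a quadratic functional of the noise. Its proof separates nearby and distant times, compares transition densities by Girsanov's theorem, and uses a moment condition on the transition density of $S_0$ (condition C3 there). The obstacle is that a martingale field $M_t(y)$ must be evaluated at the dependent point $y=X_t$.

We replace $M_t$ by its terminal value $M_T$, which can only increase the second moment. The time integral then becomes an integral against local time, and the Cauchy–Schwarz inequality handles the dependence. Condition C3 is not needed.

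4.2. *The other steps.* One lemma on local time controls both the remainder in the numerator and the random denominator. It replaces Lemma 1 and Proposition 1 of [5], together with the estimates imported there from [6]. For the bias, we fix $\beta>k$ and let $\beta\downarrow k$ only at the end. Dominated convergence then replaces the assumption that $S_0$ is smoother than the rest of the ball (condition C4 there).

The lower bound is quoted in [5] from [6]. We prove it so that (3) rests on neither paper.

## 5. Proofs.

For small $\delta$ there are positive constants $\gamma,x_0,B,p$ such that every $S\in\widetilde\Sigma_\delta$ satisfies

$$S(x)\operatorname{sgn}x\le-\gamma\quad(|x|\ge x_0),\qquad|S^{(i)}(x)|\le B(1+|x|)^p\quad(0\le i<k).$$

The positive constants $C,c$ below are uniform in $S$, in small $\delta$ and in large $T$. The formula for $f$ shows that $c\le f\le C$ on $[-1,1]$. It also gives, for $u$ between $0$ and $x$,

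$$f(x)\le Cf(u)e^{-2\gamma(|x|-|u|)},\qquad f(x)\le Ce^{-2\gamma|x|},\qquad|f'(x)|\le Ce^{-\gamma|x|}. \tag{5}$$

For a random variable $U$ we write $\|U\|_q=(\mathbf E|U|^q)^{1/q}$. Let $T\hat f$ be the local time of $X$ at time $T$. The occupation times formula says that, almost surely, $\int_0^Tu(X_t)\,dt=T\int u\hat f$ simultaneously for all Borel $u\ge0$.

5.1. *An oracle inequality.* We use two lemmas, proved in Section 5.3.

**LEMMA 1.** *For $f^\circ=\hat f$ and for $f^\circ=\bar f$, and for all $x$,*

$$\|f^\circ(x)-f(x)\|_4\le CT^{-1/2}e^{-c|x|},\qquad\mathbf E\exp\big(c\sqrt T\,|f^\circ(x)-f(x)|\big)\le C.$$

**LEMMA 2.** *Put $\eta=Y-\varphi_g$. Let $a,b\in L^2$ be deterministic and compactly supported, with $a$ real and even and $|a|\le1$. Then*

$$\|\langle b,\eta\rangle\|_2\le\frac{C\|b\|}{\sqrt T},\qquad\big\|\langle a,|\eta|^2-T^{-1}\rangle\big\|_2\le\frac{C(1+\|a\|)}T .$$

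Define $d(h)>0$ by

$$d(h)^2=\|(1-h)\varphi_g\|^2+T^{-1}\|h\|^2 .$$

Every filter satisfies $d(h)\ge cT^{-1/2}$.

**PROPOSITION 2.** *For any deterministic set $\mathcal H$ of $N$ filters,*

$$R_T(\tilde S_T,S)^{1/2}\le\min_{h\in\mathcal H}d(h)+C(\sqrt N+\varepsilon_T^2)\,T^{-1/2}.$$

PROOF. *The numerator.* Let $h_0$ minimize $d$ over $\mathcal H$. For $h\in\mathcal H$ put $a=(1-h)^2-(1-h_0)^2$. Substituting $Y=\varphi_g+\eta$ gives

$$\|g_h-g\|^2=d(h)^2+U_h,\qquad l_T(h)-l_T(h_0)=d(h)^2-d(h_0)^2+V_h, \tag{6}$$

where

$$U_h=\langle h^2,|\eta|^2-T^{-1}\rangle-2\langle h(1-h)\varphi_g,\eta\rangle,\qquad V_h=\langle a,|\eta|^2-T^{-1}\rangle+2\langle a\varphi_g,\eta\rangle .$$

The function $|a|$ is bounded by each of $1$, $2(h+h_0)$ and $(1-h)+(1-h_0)$. Hence Lemma 2 yields

$$\|U_h\|_2\le CT^{-1/2}d(h),\qquad\|V_h\|_2\le CT^{-1/2}\big(d(h)+d(h_0)\big).$$

Bounding a maximum of squares by their sum, we see that

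$$\Xi=\max_{h\in\mathcal H}\Big\{\frac{|U_h|}{d(h)}+\frac{|V_h|}{d(h)+d(h_0)}\Big\}$$

satisfies $\mathbf E\Xi^2\le CN/T$. Since $l_T(\tilde h)\le l_T(h_0)$, the two identities (6) give in turn

$$\|\tilde g-g\|\le d(\tilde h)+|U_{\tilde h}|/d(\tilde h)\le d(h_0)+\Xi . \tag{7}$$

*The denominator.* At points where $D\ge f$,

$$|\tilde S_T-S|\,f\le|\tilde g-SD|\le|\tilde g-g|+|S|\,|\bar f-f|+|S|\,\kappa .$$

Lemma 1 gives $\mathbf E\|S(\bar f-f)\|^2\le C/T$. Also

$$\|S\kappa\|\le CT^{-1/2}\varepsilon_T(\log T)^{p+1/2}\le CT^{-1/2}\varepsilon_T^2 .$$

With (7), this proves the required bound for the contribution of these points.

The event $D(x)<f(x)$ is possible only if $\kappa(x)<f(x)$. By (5) this forces $|x|\le C\log T$, and so $\kappa(x)\ge c\,\varepsilon_TT^{-1/2}$. For such $x$ we have $|\tilde S_T(x)|\le CT^{5/2}$, and Lemma 1 gives

$$\mathbf P\big(D(x)<f(x)\big)=\mathbf P\big(f(x)-\bar f(x)>\kappa(x)\big)\le Ce^{-c\varepsilon_T}.$$

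These events add at most $Ce^{-c\varepsilon_T}\int(T^5+S^2)f^2$ to the risk. This is at most $C/T$, because $\varepsilon_T/\log T\to\infty$. □

5.2. *Proof of Theorem* 1.

*Upper bound.* Let $f_0$ and $g_0$ correspond to $S_0$. Since $f'=2Sf$, we have

$$g^{(k)}=\big[S^{(k)}+\Pi(S,\dots,S^{(k-1)})\big]f$$

for a fixed polynomial $\Pi$. In particular, $g$ and $g_0$ have $k$ square integrable derivatives. The difference between $(g-g_0)^{(k)}$ and $(S-S_0)^{(k)}f$ is

$$\big[S_0^{(k)}+\Pi(S,\dots,S^{(k-1)})\big]f-\big[S_0^{(k)}+\Pi(S_0,\dots,S_0^{(k-1)})\big]f_0 .$$

It is bounded by $Ce^{-\gamma|x|}$. It tends to zero pointwise along any sequence $S\in\widetilde\Sigma_\delta$ with $\delta\to0$. Dominated convergence therefore gives

$$\sup_{S\in\widetilde\Sigma_\delta}\|(g-g_0)^{(k)}\|\le\sqrt R+o_\delta(1).$$

Fix $\beta>k$. Consider filters $h=h_{\alpha,\beta_T}$ with $\alpha/\alpha_T^*\to1$ and $\beta_T\to\beta$. By (2), they can be chosen in $\mathcal H_T$. Since $1-h\le|\alpha\lambda|^k\min(1,|\alpha\lambda|^{\beta_T-k})$,

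$$\alpha^{-k}\|(1-h)\varphi_g\|\le\|(g-g_0)^{(k)}\|+\big\|\min(1,|\alpha\lambda|^{\beta_T-k})\,\lambda^k\varphi_{g_0}\big\|.$$

The last term does not depend on $S$, and it tends to zero by dominated convergence. Moreover, $\|h\|^2=(\pi\alpha)^{-1}\int_0^1(1-v^{\beta_T})^2dv$. Thus

$$\limsup_{\delta\to0}\limsup_{T\to\infty}\sup_{S\in\widetilde\Sigma_\delta}T^{2k/(2k+1)}d(h)^2\le P_\beta:=Ra_*^{2k}+\frac1{\pi a_*}\int_0^1(1-v^\beta)^2dv. \tag{8}$$

The remainder in Proposition 2 is $T^{-1/2+o(1)}$, so the left side of (3) is at most $P_\beta$. As $\beta\downarrow k$, the integral tends to $2k^2/((k+1)(2k+1))$. Hence $P_\beta\to(2k+1)Ra_*^{2k}=P(k,R)$.

*Lower bound.* It remains to prove (4). We use the van Trees inequality [9] in the following form. Let $\theta$ have independent coordinates with compactly supported $C^1$ densities, of finite Fisher informations $J_j$. Suppose the likelihood is positive and continuously differentiable in $\theta$, with centered score and bounded information matrix $I(\theta)$. Then, for any statistic $U$ and any vector $v$, under the joint law of $\theta$ and the data,

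$$\mathbf E(U-v^\top\theta)^2\ge v^\top\big(\mathbf EI(\theta)+\operatorname{diag}(J_j)\big)^{-1}v. \tag{9}$$

Fix $\tau\in(0,1)$, on which constants may now depend, and write $\alpha=\alpha_T^*$. Choose $A>0$ and a real $\chi\in C_c^\infty(-A,A)$ such that

$$\chi^2f_0\le1,\qquad m:=\int\chi^2f_0^2\in[1-\tau,1).$$

Let $(e_j)$ list the functions $A^{-1/2}\cos\omega x$ and $A^{-1/2}\sin\omega x$ with $\omega\in(\pi/A)\mathbb N$ and $\tau\le\alpha\omega<1$. They are orthonormal on $[-A,A]$. Denote the frequency of $e_j$ by $\omega_j$, and put

$$S_\theta=S_0+\chi w,\qquad w=\sum_j\theta_je_j,\qquad\theta_j=s_j\xi_j,\qquad s_j^2=T^{-1}\big((\alpha\omega_j)^{-k}-1\big).$$

The $\xi_j$ are i.i.d. with an even, compactly supported $C^1$ density of variance $1$ and Fisher information at most $1+\tau$. A smoothly truncated and rescaled normal density will do.

We first check that $S_\theta\in\widetilde\Sigma_\delta$ with probability tending to one. There are $O(1/\alpha)$ coefficients, each $O(T^{-1/2})$, so $\|w^{(i)}\|_\infty\le C\sqrt\alpha$ for $i<k$. Uniformly in $\theta$, it follows that the sup-norm constraints hold for large $T$, that $\|f_{S_\theta}/f_0-1\|_\infty\to0$, and that

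$$\|(S_\theta-S_0)^{(k)}f_{S_\theta}\|=(1+o(1))\,\|\chi f_0w^{(k)}\|+o(1).$$

Write $\|\chi f_0w^{(k)}\|^2=\xi^\top G\xi$. The matrix $G$ is nonnegative definite, with operator norm at most $\|f_0\|_\infty\max_j s_j^2\omega_j^{2k}\le C\alpha$. Pairing sines with cosines gives a Riemann sum:

$$\mathbf E\,\xi^\top G\xi=\operatorname{tr}G\longrightarrow\frac m{\pi a_*^{2k+1}}\int_\tau^1(v^k-v^{2k})\,dv\le mR<R .$$

Also $\operatorname{Var}(\xi^\top G\xi)\le C\operatorname{tr}G^2\le C\alpha\operatorname{tr}G\to0$. The claim follows from Chebyshev's inequality.

Now replace $f_{S_\theta}$ by $f_0$, both as the weight in the risk and as the law of $X_0$. This changes all risks by a uniform factor $1+o(1)$. By Girsanov's theorem, the modified model has a log-likelihood that is quadratic in $\theta$, with score $\big(\int_0^T(\chi e_j)(X_t)\,dW_t\big)_j$. The density of each $X_t$ is at most $(1+o(1))f_0$. Since $\chi^2f_0\le1$, we get $I(\theta)\le(1+\tau)T\,\mathrm{Id}$ for large $T$.

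Apply (9) with $U=\bar S(x)-S_0(x)$ and $v_j=\chi(x)e_j(x)$, and integrate against $f_0^2$. For every estimator $\bar S$,

$$\mathbf E\|(\bar S-S_\theta)f_0\|^2\ge\sum_j\frac{\|\chi f_0e_j\|^2}{(1+\tau)(T+s_j^{-2})}=\frac{m+o(1)}{(1+\tau)\pi T\alpha}\int_\tau^1(1-v^k)\,dv. \tag{10}$$

We may assume that $\bar S$ takes values in the convex hull of the possible $S_\theta$, since projecting onto it in $L^2(f_0^2\,dx)$ does not increase the loss. The loss is then at most $C\sum s_j^2\le C/(T\alpha)$. So the event $S_\theta\notin\widetilde\Sigma_\delta$ contributes only $o(1/(T\alpha))$ to (10), and the rest is at most $1+o(1)$ times the maximal risk over $\widetilde\Sigma_\delta$. Letting $\tau\to0$ shows that the left side of (4) is at least $k/(\pi(k+1)a_*)=P(k,R)$. □

5.3. *Proofs of technical lemmas.*

PROOF OF LEMMA 1. Let $F$ be the distribution function of $f$, and put

$$\psi_x(u)=2f(x)\,\frac{\mathbf 1_{\{u>x\}}-F(u)}{f(u)} .$$

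This function jumps by $2$ at $u=x$, and elsewhere it satisfies $\frac12\psi_x'+S\psi_x=-f(x)$. The Itô–Tanaka formula for its primitive reads

$$\sqrt T\big(\hat f(x)-f(x)\big)=\frac1{\sqrt T}\int_{X_0}^{X_T}\psi_x(u)\,du-\frac1{\sqrt T}\int_0^T\psi_x(X_t)\,dW_t. \tag{11}$$

Integrating the first bound in (5) gives $|\mathbf 1_{\{u>0\}}-F(u)|\le Cf(u)$. The indicators $\mathbf 1_{\{u>x\}}$ and $\mathbf 1_{\{u>0\}}$ differ only for $u$ between $0$ and $x$. So (5) implies

$$|\psi_x(u)|\le C\min\big(1,e^{\gamma(|u|-|x|)/4}\big).$$

Recall that $\mathbf Ee^{\gamma|X_t|}\le C$. By the exponential bound on $\psi_x$, both terms on the right of (11) have fourth moment at most $Ce^{-\gamma|x|}$. For the stochastic integral this uses BDG and stationarity.

By the constant bound on $\psi_x$, the first term is at most $C(|X_0|+|X_T|)$ in absolute value. The second has quadratic variation at most $C$ and is therefore sub-Gaussian. This proves both assertions for $\hat f$.

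Finally, $\bar f(x)=\int Q(v)\hat f(x-v/\sqrt T)\,dv$, and $|f(x-v/\sqrt T)-f(x)|\le CT^{-1/2}e^{-\gamma|x|}$ for $|v|\le1$. Jensen's inequality transfers both assertions to $\bar f$. □

PROOF OF LEMMA 2. *First step: reduction to a martingale.* Put $Z_t(\lambda)=\int_0^te^{i\lambda X_s}dW_s$. Itô's formula for a primitive of $e^{i\lambda x}$ gives

$$Z_t(\lambda)=\int_{X_0}^{X_t}e^{i\lambda y}dy-\int_0^te^{i\lambda X_s}\Big(S(X_s)+\frac{i\lambda}2\Big)ds .$$

This provides a version of $Z$ that is continuous in $(t,\lambda)$. It also shows that

$$\eta=T^{-1}Z_T+\varphi_r,\qquad r=S(\hat f-f)-T^{-1}\big(\mathbf 1_{(-\infty,X_T]}-\mathbf 1_{(-\infty,X_0]}\big). \tag{12}$$

Minkowski's inequality, combined with Lemma 1 and with BDG respectively, yields

$$\mathbf E\|r\|^4\le CT^{-2},\qquad\mathbf E\|aZ_T\|^4\le CT^2\|a\|^4 .$$

Furthermore,

$$|\langle b,\varphi_r\rangle|\le\|b\|\|r\|,\qquad\big|\langle a,|\eta|^2-|Z_T/T|^2\rangle\big|\le\|r\|^2+2\|r\|\,\|aZ_T\|/T .$$

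So it is enough to prove

$$\mathbf E\langle b,Z_T\rangle^2\le CT\|b\|^2,\qquad\mathbf E\langle a,|Z_T|^2-T\rangle^2\le CT^2\|a\|^2. \tag{13}$$

We may use the stochastic Fubini theorem, because $a,b\in L^1$ and $\mathbf E|Z_t(\lambda)|^2=t$. It gives $\langle b,Z_T\rangle=\operatorname{Re}\int_0^TK_b(X_t)\,dW_t$. The second moment of this variable is at most $T\int|K_b|^2f\le CT\|b\|^2$, which is the first bound in (13).

*Second step: the quadratic term.* Introduce the real random field

$$M_t(y)=\int a(\lambda)e^{-i\lambda y}Z_t(\lambda)\frac{d\lambda}{2\pi}=\int_0^tK_a(y-X_s)\,dW_s .$$

Itô's formula gives $d|Z_t|^2=2\operatorname{Re}(e^{-i\lambda X_t}Z_t)\,dW_t+dt$. Therefore

$$\langle a,|Z_T|^2-T\rangle=2\int_0^TM_t(X_t)\,dW_t. \tag{14}$$

Let $(\mathscr F_t)$ be the filtration generated by $X_0$ and $W$. Each $Z_\cdot(\lambda)$ is a martingale and $X_t$ is $\mathscr F_t$-measurable. The first expression for $M$ thus shows that $M_t(X_t)=\mathbf E[M_T(X_t)\mid\mathscr F_t]$. By Jensen's inequality and the occupation times formula,

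$$\mathbf E\int_0^TM_t(X_t)^2dt\le\mathbf E\int_0^TM_T(X_t)^2dt=T\int\mathbf E\big[M_T(y)^2\hat f(y)\big]dy. \tag{15}$$

Lemma 1 and (5) give $\|\hat f(y)\|_2\le Ce^{-c|y|}$. By BDG and Minkowski's inequality,

$$\|M_T(y)^2\|_2\le CT\Big\|\int K_a(y-z)^2\hat f(z)\,dz\Big\|_2\le CT\|a\|^2 .$$

By the Cauchy–Schwarz inequality, (15) is at most $CT^2\|a\|^2\int e^{-c|y|}dy$. The Itô isometry in (14) now gives the second bound in (13). □

5.4. *Proof of Proposition* 1. This section is not used for Theorem 1. The idea is that $\tilde S_T$ ignores a band of frequencies that an efficient estimator uses, so averaging the two estimators improves on their mean risk.

Put $n=T^{1/3}$. Here $1/\alpha_T^*=\mu n$ with $\mu=(6\pi R)^{1/3}>1$. Fix $1<\mu_1<\mu_2<\mu$ and a nonzero real $\chi\in C_c^\infty(-1,1)$. For $\beta\in(1,2)$, let $h=h_{\alpha_T^*,\beta}$ and $S^*=g_h/D$. By Proposition 2 with $N=1$ and by (8), the limiting maximal risk of $S^*$, normalized as in (3), is at most $P_\beta$. The constants below do not depend on $\beta$.

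Let $\lambda\in[\mu_1n,\mu_2n]$ and $\chi_\lambda(x)=\chi(x)e^{i\lambda x}$. The transform $\varphi_{\tilde g}$ is bounded by $n$ and vanishes outside $[-n,n]$, while $\varphi_\chi$ decreases rapidly. Hence $|\varphi_{\chi\tilde g}(\lambda)|\le C/T$. On the other hand, (12) gives

$$\varphi_{\chi g_h}(\lambda)=\varphi_{\chi(K_h*g)}(\lambda)+\frac1T\int_0^T(K_h*\chi_\lambda)(X_t)\,dW_t+\varphi_{\chi(K_h*r)}(\lambda).$$

The first term is deterministic. Since $h$ is $C/n$-Lipschitz, $\|K_h*\chi_\lambda-h(\lambda)\chi_\lambda\|\le C/n$. Also $h(\lambda)\ge1-\mu_2/\mu$, and $f\ge c$ on $[-1,1]$. So the second term, which is centered, has variance at least $c/T$. The third has expected squared $L^2$-norm at most $C/T$. Integrating over $\lambda\in[\mu_1n,\mu_2n]$, we obtain

$$\mathbf E\|\chi(g_h-\tilde g)\|^2\ge cn/T=cT^{-2/3}.$$

For $|x|\le1$, Lemma 1 gives $\mathbf P(D(x)>2f(x))\le Ce^{-c\sqrt T}$. As $|g_h-\tilde g|\le2T^2$, it follows that $\mathbf E\|(S^*-\tilde S_T)f\|^2\ge cT^{-2/3}$, uniformly on $\widetilde\Sigma_\delta$. The parallelogram identity then yields

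$$R_T(\tilde S_T,S)\ge2R_T\Big(\frac{\tilde S_T+S^*}2,S\Big)-R_T(S^*,S)+\frac c2\,T^{-2/3}.$$

Apply (4) to the averaged estimator. The left side of (3) is then at least $2P(1,R)-P_\beta+c/2$, which tends to $P(1,R)+c/2$ as $\beta\downarrow1$. □
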